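# A leakage-tolerant $ZX$ beam-splitter gate between a Kerr-cat ancilla and transmon data qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ancilla used for quantum error correction should not spread a single fault over several data qubits. The Kerr-cat qubit (KCQ) is a candidate because its bit flips are rare, and a beam-splitter $Z_{cat}X_q$ interaction between a KCQ and a transmon was recently observed. Here we show that this interaction converts leakage of the KCQ into correlated data errors that fall only as a power of the cat size $\alpha^2$, and we construct a gate that removes this floor. The gate uses the same beam-splitter tone and the ordinary transmon drive, keeps the stabilization on, and needs no engineered dissipation. Working in the full oscillator Hilbert space, we prove that its coherent error is at most $e^{-\ell}$ for an ancilla holding up to $\ell$ leaked quanta, where $\ell$ can be proportional to $\alpha^2$. The duration is $O(\ell^{5/2})$ inverse gaps. Under weak photon loss, heating and dephasing, bit flips remain exponentially rare, and an error on $k$ data qubits is of order $k$ in the noise rates. These analytical results extend the exponential protection of a KCQ ancilla beyond the cat manifold.

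## I. Introduction

In a parity check, one ancilla interacts with several data qubits in turn, so an early ancilla fault can damage all of them. Puri *et al.* [1] proposed to prevent this with a Kerr-cat qubit [2], whose dominant error commutes with the coupling to the data. Cochran *et al.* [3] realized the required coupling to a transmon with a single beam-splitter tone. They confirmed that its rate is linear in the drive amplitude and in $\alpha$, and argued that it preserves the noise bias by projecting onto the cat manifold.

This projection omits leakage into the excited levels of the two wells. The noise analysis of Ref. [1] assumes little noise at the gap frequency and leaves leakage to be removed by dissipation. Heating is nevertheless prominent in experiments [4,5], and Ref. [3] identifies it as an open problem.

Several related tools exist. Derivative-based pulses suppress the leakage that a gate itself creates [6]. Engineered dissipation removes leakage at the cost of an added loss channel [5,7–9]. A drive Hamiltonian that is flat across each well approximates the sign of the field quadrature, but requires high-order oscillator nonlinearities [10]. Composite conditional displacements can correct for the quadrature fluctuations of an unstabilized oscillator [11]. On the rigorous side, exponential bit-flip suppression was recently proved for an idle dissipative cat under photon loss [12]. We know of no corresponding guarantee for an entangling gate on a heated Kerr cat.

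In this work we supply such a gate and its proof. The transmon is made to respond only to which well the oscillator occupies, whatever its level inside that well. The pulse ingredients are known and are credited below. Our contribution is the gate built from them and the bounds on its back-action.

## II. System description and theory of leakage-induced errors

We use the rotating-frame model of Ref. [3] with $\hbar=1$. As in the effective theory and simulations of that work, the transmon has two levels and the small cross-Kerr term is omitted. Including a resonant transmon drive,

$$
H=-K(a^{\dagger2}-\alpha^2)(a^2-\alpha^2)+g(t)\left(a^\dagger\sigma_-e^{i\phi}+a\sigma_+e^{-i\phi}\right)+\frac{\mu\omega}{8}\sigma_\phi+d(t)Z_q. \tag{1}
$$

Here $g=\tilde g_3\xi$ is the beam-splitter amplitude, $\sigma_\phi=X_q\cos\phi+Y_q\sin\phi$, and $\omega=4K\alpha^2$ is the gap scale. The transmon drive has sign $\mu=\pm1$, and $d\propto g^2$ is the Stark shift. The interaction of Ref. [3] has $\mu=0$. The state obeys

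$$
\dot\rho=-i[H,\rho]+\kappa_\downarrow\mathcal D[a]\rho+\kappa_\uparrow\mathcal D[a^\dagger]\rho+\kappa_\phi\mathcal D[a^\dagger a]\rho, \tag{2}
$$

and we write $\kappa=\kappa_\downarrow+\kappa_\uparrow$. This noise is white, so it drives transitions across the gap.

We extend the cat operator to the whole oscillator by $Z_{cat}=\mathrm{sgn}(a+a^\dagger)$. A check on $w$ transmons, coupled one after another, should implement

$$
U_{id}=\exp\Big(-\frac{i\pi}{4}Z_{cat}\sum_{q=1}^wX_q\Big). \tag{3}
$$

Up to single-transmon rotations, this applies $i^wX_1\cdots X_w$ when $Z_{cat}=-1$. For $w=4$ it writes the stabilizer into the photon-number parity.

To count data errors, we place each transmon in a Bell pair with a reference qubit, run the check, and apply $U_{id}^\dagger$. A transmon has an error if its pair has left the initial Bell state. Let $\Pr(\mathcal S)$ be the probability that every transmon in a set $\mathcal S$ has an error.

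The mean field in level $j$ of a well is $\alpha_j\simeq\alpha-j/\alpha$ (compare Ref. [6]). A leaked ancilla therefore under-rotates every transmon it meets. For slow pulses with $\mu=d=0$, no noise, and the ancilla in its first excited level, Appendix F gives

$$
\Pr(\mathcal S)=\left(\frac{\pi^2}{16\alpha^4}\right)^{|\mathcal S|}[1+o(1)],\qquad\alpha\to\infty. \tag{4}
$$

One leakage event thus causes two-qubit errors with probability of order $\alpha^{-8}$, without any bit flip. The floor is fixed by the pulse area, so slowing the pulse does not lower it.

## III. Gate realization

The gate depends on two integers, $m$ and $M$, and is built in three steps.

**Locked pulse.** We apply a Gaussian $g(t)\propto e^{-t^2/2\tau^2}$ for $|t|\le t_c$, with $\tau=m/\omega$ and $t_c=\tau\sqrt m$. The transmon drive stays on with the same phase $\phi$. It locks the transmon along $\sigma_\phi$, as the carrier does in single-sideband ion gates [13].

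**Echo pair.** We apply this pulse with $\mu=+1$ and then with $\mu=-1$, which forms a rotary echo [14]. The area of the pair is $\vartheta=2\alpha\int_{-t_c}^{t_c}g\,dt$, nominally $\pi/4$. We allow a calibration error

$$
\epsilon=|\vartheta-\pi/4|+2\int_{-t_c}^{t_c}|d|\,dt\le0.1. \tag{5}
$$

A symmetry of Eq. (1) makes the pair act in level $j$ as $e^{-i\gamma_j}\exp(-i\vartheta_jZ_{cat}\sigma_\phi)$, up to an error exponentially small in $m$ (Appendix C). Leakage, the Stark shift and nonlinearity in $g$ then reach the transmon only through the angle $\vartheta_j$.

**Phase sequence.** We apply $L=4M+1$ pairs with phases $\phi_1,\dots,\phi_L$, followed by a virtual $Z_q$ rotation. Using the theory of composite pulses [15–17], Appendix D shows that the phases can be chosen to give the target rotation in level $j$ with error at most

$$
|2\vartheta_j-\pi/2|^{M+1}. \tag{6}
$$

The phases do not depend on $j$, $\alpha$ or $K$. For $M=1$ they are $(0,\varphi,\varphi,3\varphi,3\varphi)$, where $\varphi=\arccos(-1/4)$ is the angle of Wimperis [15], and the final rotation is $e^{2i\varphi Z_q}$. The time per transmon is $T=4Lm^{3/2}/\omega$.

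## IV. Back-action of the $Z_{cat}X_q$ gate

**Theorem.** For each $w$ there are constants $c,C>0$ with the following property. Let $C\le\ell\le c\alpha^2$. Then $m$ and $M$ can be chosen proportional to $\ell$, so that $T\le C\ell^{5/2}/(K\alpha^2)$ and the statements below hold. The oscillator may start in any state supported on $\mathrm{span}\{D(\pm\alpha)|n\rangle:n\le\ell\}$, where $D$ is the displacement operator. We assume Eq. (5) and $(\kappa+\kappa_\phi)\alpha^2T\le c$.

1. Without noise, the output is within trace distance $e^{-\ell}$ of that of $U_{id}V$. The operator $V$ acts on the oscillator alone and identically in both wells. On the cat manifold it is a global phase.
2. With noise, an oscillator that starts in one well ends in the other with probability at most $e^{-\ell}$.
3. With noise, every set $\mathcal S$ of transmons satisfies

$$
\Pr(\mathcal S)\le p^{|\mathcal S|}+e^{-\ell},\qquad p=C\ell^4\left(\frac{\kappa}{\alpha^2}+\kappa_\phi\right)T. \tag{7}
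$$

The proof occupies Appendices A–E.

For the initial state and noiseless setting of Eq. (4), the theorem replaces $\alpha^{-4|\mathcal S|}$ by $e^{-c\alpha^2}$. With noise, Eq. (7) has the form expected of independent errors, although the ancilla is neither cooled nor reset between gates. Statement 2 holds to all orders in the noise and the drive. It concerns large $\alpha$, and so is compatible with the bit-flip plateaus found at moderate cat sizes [8,18].

We can also evaluate the gate at a fixed cat size in the slow-pulse limit (Appendix F). If the ancilla occupies a degenerate doublet $j$, each transmon has error probability $1-f_M(\cos\delta_j)^2$, where

$$
\delta_j=\frac\pi4\Big(\frac{\alpha_j}{\alpha_0}-1\Big),\qquad f_M(y)=\frac{\int_0^yu^{2M}(1-u^2)^M du}{\int_0^1u^{2M}(1-u^2)^M du}. \tag{8}
$$

The Supplemental Material of Ref. [6] gives $\alpha-\alpha_1\approx0.4$ at $\alpha^2=8$, so $|\delta_1|\approx0.111$. Table I lists the resulting errors.

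| $M$ | Pairs | Error on one transmon | Errors on two given transmons |
|---|---|---|---|
| 0 (uncorrected) | 1 | $1.2\times10^{-2}$ | $1.5\times10^{-4}$ |
| 1 | 5 | $5.6\times10^{-4}$ | $3\times10^{-7}$ |
| 2 | 9 | $2.4\times10^{-5}$ | $6\times10^{-10}$ |

**Table I.** Equation (8) for an ancilla in the first excited doublet at $\alpha^2=8$. The tunnel splitting and noise during the check are neglected.

## V. Conclusions and outlook

The single-tone interaction of Ref. [3] supports a $Z_{cat}X_q$ gate whose coherent error is exponentially small even for a leaked ancilla. Under loss, heating and dephasing, the data errors obey the product bound of Eq. (7).

These results are theoretical, and we report no experiment or simulation. Three limitations remain.

- The constants in the proof are large. The theorem is a scaling law and gives no numerical guarantee at present cat sizes.
- The gate is longer than a plain pulse, which increases syndrome errors from ancilla phase flips. At the $\alpha=1.3$ operating point of Ref. [3], ten pulses, each long compared with $4/\omega\approx0.13\ \mu$s, would exceed the $2\ \mu$s cat lifetime. A larger $K/\kappa$ is needed.
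- A static cross-Kerr coupling, higher transmon levels and corrections to the rotating-wave approximation lie outside Eq. (1). They must be controlled separately.

A direct test would prepare the first excited doublet and compare the transmon rotation under one pair and under five.

## Appendix A: Levels of a single well

Throughout, $C$ denotes constants that depend at most on $w$. The integer $m$ is a large multiple of 6 with $m\le\alpha^2/100$, and $N=m/6$.

We use the shifted Fock basis [19] and bound its errors. Let $W_+=D(\alpha)$ and $W_-=(-1)^{a^\dagger a}D(\alpha)$. Then $aW_s=sW_s(\alpha+b)$ for $s=\pm1$, where $b$ is the annihilation operator in the shifted frame. In either well the Kerr-cat Hamiltonian becomes $-\omega h$, with

$$
h=b^\dagger b+\frac{b^{\dagger2}b+b^\dagger b^2}{2\alpha}+\frac{b^{\dagger2}b^2}{4\alpha^2}.
$$

Let $P_n$ and $Q_n$ project onto Fock levels $\le n$ and $\ge n$, and set $J=P_mhP_m$. This matrix is tridiagonal. Its diagonal entries are $n+n(n-1)/4\alpha^2$, and its off-diagonal entries are $t_n=n\sqrt{n+1}/2\alpha\le n/20$. Hence $0.9\,b^\dagger b\le J\le1.11\,b^\dagger b$ on these levels. The ordered eigenvalues obey $0.9j\le E_j\le1.11j$. We call the real eigenvectors $|e_j\rangle$, and note that $|e_0\rangle=|0\rangle$.

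**Gaps.** Form $J'$ by deleting the first row and column of $J$, and $J''$ by deleting the last. The difference $J'-J''$ has diagonal entries at least 1 and off-diagonal entries $0\le t_{n+1}-t_n\le3\sqrt m/4\alpha$. Thus $J'\ge J''+1/2$. Cauchy interlacing gives

$$
E_{j+1}\ge E_j(J')\ge E_j(J'')+\tfrac12\ge E_j+\tfrac12. \tag{A1}
$$

**Tails.** For $j\le N$ and $n\ge m/3$ we have $Q_n(J-E_j)Q_n\ge(n/3)Q_n$ on the truncated space. Applying $Q_n$ to the eigenvalue equation gives $\|Q_ne_j\|\le(3t_{n-1}/n)\|Q_{n-1}e_j\|\le0.15\|Q_{n-1}e_j\|$. Iterating,

$$
\|Q_{m/2}e_j\|\le0.15^{m/6}\le e^{-m/4}. \tag{A2}
$$

**Matrix elements.** With $\beta=b/\alpha$, one has $[\beta,h]=(1+\beta^\dagger)(\beta+\beta^2/2)$. A commutator with $h$ therefore replaces one letter $\beta$ or $\beta^\dagger$ by words of length one to three, with absolute coefficients summing to 3. The $k$-fold commutator of $\beta$ consists of words of length one to $2k+1$, with coefficient sum at most $3^k(2k-1)!!\le6^kk!$.

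Take $k\le m/40$. On the range of $P_{m/2}$, each word has norm at most $\sqrt m/\alpha$, and commutators with $h$ and with $J$ agree. On the complementary part of $e_j$ we use $\|J\|\le1.11m$ and Eq. (A2). For $j\le N$ and $r=|j-j'|\ge1$, Eq. (A1) then gives

$$
(r/2)^k|\langle e_{j'}|b|e_j\rangle|\le\sqrt m\left[6^kk!+(2.22m)^ke^{-m/4}\right].
$$

Choose $k=\lfloor r/40\rfloor$. Then $(12k/r)^k\le e^{-k}$ and $(4.44m/r)^k\le4.44^{m/40}$, so

$$
|\langle e_{j'}|b|e_j\rangle|\le4\sqrt m\,e^{-|j-j'|/40}. \tag{A3}
$$

The case $r=0$ is immediate, and the same proof applies to $b^\dagger$.

Define

$$
\Pi=\sum_{j\le N}|e_j\rangle\langle e_j|,\qquad \bar b=\Pi b\Pi,\qquad G=\sum_{j\le N}e^{j/80}|e_j\rangle\langle e_j|.
$$

Equations (A2) and (A3) and the Schur test give, on the range of $\Pi$,

$$
\|G\bar bG^{-1}\|\le C\sqrt m,\qquad\|(b-\bar b)G^{-1}\|\le C\sqrt m\,e^{-m/480}, \tag{A4}
$$

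and likewise for $b^\dagger$. Equation (A2) also gives $\|(h-J)\Pi\|\le Cm^{3/2}e^{-m/4}$.

**Initial states.** Let $\psi$ be a unit vector in Fock levels $\le\ell$, with $8\ell\le N$. Each factor of $J$ raises the level by at most one, so $\|J^k\psi\|\le[1.11(\ell+k)]^k$. For $j\ge8\ell$, take $k=\lfloor j/8\rfloor$ and divide by $E_j^k$. This gives $|\langle e_j|\psi\rangle|\le e^{-k}$, and hence

$$
\|G\Pi\psi\|\le Ce^{\ell/10},\qquad\|(1-\Pi)\psi\|\le Ce^{-N/8}. \tag{A5}
$$

**Separation of the wells.** For $u\ge0$, normal ordering gives $\|e^{-u(b+b^\dagger)}P_m\|\le e^{u^2+2u\sqrt m}$. The projector onto $a+a^\dagger<0$ is bounded by $e^{-u(a+a^\dagger)}$. Taking $u=\alpha-\sqrt m$ and using parity,

$$
\|(Z_{cat}-s)W_sP_m\|\le2e^{-0.8\alpha^2}. \tag{A6}
$$

The map $W:|s\rangle\otimes\psi\mapsto W_s\psi$ is therefore an isometry on these levels up to $O(e^{-0.8\alpha^2})$.

## Appendix B: Reduction to two uncoupled wells

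We define a finite Lindblad equation on $\mathbb C^2\otimes\mathrm{ran}\,\Pi\otimes(\text{qubits})$. In Eqs. (1) and (2), replace

- the Kerr-cat Hamiltonian by $-\omega J$;
- $a$ by $Z(\alpha+\bar b)$, where $Z|s\rangle=s|s\rangle$;
- the dephasing operator by $\alpha(\bar b+\bar b^\dagger)+\bar b^\dagger\bar b$, since the constant $\alpha^2$ does not affect its dissipator.

This reduced model conserves $Z$ exactly. Let $\bar\rho(t)$ be its solution for the projected and normalized initial state, and set $y=\|G\bar\rho G\|_1$.

The Hamiltonian terms without $\bar b$ commute with $G$ and preserve $y$. Applying Eq. (A4) to the other terms gives

$$
\dot y\le C\left(|g|\sqrt m+\kappa\alpha^2+\kappa_\phi\alpha^2m\right)y.
$$

For each gate, $\sqrt m\int|g|\,dt\le L$. Equation (A5) and the noise assumption then give $y\le C\exp[\ell/5+C(L+cm)]$ throughout the check.

Set $M=\lceil2\ell\rceil$ and $m=6\lceil C_1\ell\rceil$. Choose $C_1$ large and then $c$ small, so that $y\le Ce^{m/1000}$ and $m\le\alpha^2/100$.

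Now insert $W\bar\rho W^\dagger$ into the exact equation (2). Its residual contains $(h-J)\Pi$, together with differences between words of length at most four in $b,b^\dagger$ and the same words in $\bar b,\bar b^\dagger$. We replace one letter at a time. Equation (A4) bounds the replaced letter and the barred letters, and each remaining unbarred letter has norm at most $\sqrt{m+4}$. The residual therefore has trace norm at most

$$
\mathrm{poly}(m)\,(\omega+|g|+\kappa\alpha+\kappa_\phi\alpha^2)\,e^{-m/480}\,y .
$$

The bracket integrates to $\mathrm{poly}(m)$ over the check. The exact evolution is a trace-norm contraction, so Duhamel's formula gives

$$
\|\rho(t)-W\bar\rho(t)W^\dagger\|_1\le\mathrm{poly}(m)\,e^{-m/1000}. \tag{B1}
$$

For large $C_1$ and $\ell\ge C$, this is at most $e^{-2\ell}$. Since the reduced model conserves $Z$, Eqs. (B1) and (A6) prove statement 2. They also allow us to prove statements 1 and 3 within the reduced model.

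## Appendix C: Action of an echo pair

Fix the well $s$, set $\phi=0$, and switch off the noise. Other phases follow by conjugation with a $Z_q$ rotation. The reduced Hamiltonian is $H_0+H_1(t)$, where

$$
H_0=-\omega J+\frac{\mu\omega}{8}X_q,\qquad H_1=s\,g(t)\left(\alpha X_q+\bar b^\dagger\sigma_-+\bar b\sigma_+\right)+d(t)Z_q.
$$

The eigenvectors of $H_0$ are $|e_j\rangle|x\rangle$, with $x=\pm1$ the eigenvalue of $X_q$. By Eq. (A1), its eigenvalues $\varepsilon_k$ are spaced by at least $\omega/4$.

**Transitions.** We use a complex-time argument of the kind familiar from adiabatic theory. Extend the Gaussians to all times, and let $S(u)$ be the interaction-picture scattering matrix for the pulse $H_1(t+u)$. For real $u$,

$$
S(u)=e^{-iH_0u}S(0)e^{iH_0u}.
$$

Both sides are entire in $u$, so the identity holds at $u=\pm i\tau$. There $|g|$ grows by the factor $\sqrt e$ and $|d|$ by the factor $e$. Equation (5) then gives $\int\|H_1(t\pm i\tau)\|dt\le2$, and the Dyson series gives $\|S(\pm i\tau)\|\le e^2$. Therefore

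$$
|S(0)_{kl}|\le e^2e^{-\tau|\varepsilon_k-\varepsilon_l|}.
$$

Since $\omega\tau=m$, the off-diagonal part has norm $O(e^{-m/4})$. Cutting the pulse at $\pm t_c$ changes $S(0)$ by $O(e^{-m/2})$. The pulse is thus within $O(e^{-m/4})$ of a diagonal unitary with entries $e^{-i\Theta_j(s,\mu,x)}$, whose phases are those of its exact diagonal entries.

**Angles.** Without the $\bar b$ and $d$ terms, the phase would be

$$
\Theta^0_j=2t_c\omega(-E_j+\mu x/8)+sx\vartheta/2.
$$

Those terms change the propagator by at most $\nu=\vartheta\sqrt m/2\alpha+\int|d|\,dt\le0.1$. We can therefore choose the branch of $\Theta_j$ so that $|\Theta_j-\Theta_j^0|\le\arcsin\nu\le1.01\nu$.

Conjugation by $Z_q$ maps the Hamiltonian for $(s,\mu)$ to that for $(-s,-\mu)$ and reverses $x$. Hence $\Theta_j(s,\mu,x)=\Theta_j(-s,-\mu,-x)$. The sum over $\mu=\pm1$ then depends only on $sx$, and so equals $\gamma_j+sx\vartheta_j$. Up to $O(e^{-m/4})$, the pair is

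$$
\sum_{j\le N}e^{-i\gamma_j}|e_j\rangle\langle e_j|\otimes e^{-is\vartheta_j\sigma_\phi},\qquad\Big|\vartheta_j-\frac\pi4\Big|\le1.01\Big(\epsilon+\frac{\sqrt m}{\alpha}\Big)<\frac14. \tag{C1}
$$

## Appendix D: Choice of phases

We use the following result of quantum signal processing (Ref. [17], Theorems 3 and 5; see also Ref. [16]). Let $L$ be odd. Let $F_1(\theta)$ be an odd real polynomial in $\cos\theta$ of degree at most $L$. Let $F_2(\theta)$ be $\sin\theta$ times an even real polynomial in $\cos\theta$ of degree at most $L-1$. Suppose $F_1^2+F_2^2\le1$. Then some product of $L$ rotations $e^{-i\theta\sigma_{\phi_l}}$ and one $Z_q$ rotation, with phases independent of $\theta$, equals

$$
U(\theta)=F_1-iF_2X_q+(\text{terms in }Y_q,Z_q).
$$

With $f=f_M$ from Eq. (8), take

$$
F_{1,2}=\frac{f(\cos(\theta-\pi/4))\pm f(\cos(\theta+\pi/4))}{\sqrt2}.
$$

The polynomial $f$ is odd and has degree $4M+1$, so the degree and parity conditions hold. It remains to show that $f(\sin\psi)^2+f(\cos\psi)^2\le1$. By symmetry we may take $0\le\psi\le\pi/4$.

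On $[0,1]$, the derivative $f'$ increases up to $1/\sqrt2$ and then decreases. It takes equal values at $\sin\psi$ and $\cos\psi$. Comparing its averages over $[0,\sin\psi]$ and $[0,\cos\psi]$ gives $f(\sin\psi)/\sin\psi\le f(\cos\psi)/\cos\psi$. The sum of squares therefore has derivative

$$
2f'(\sin\psi)\left[\cos\psi\,f(\sin\psi)-\sin\psi\,f(\cos\psi)\right]\le0.
$$

It equals 1 at $\psi=0$, which proves the inequality.

Let $R=e^{-i\pi X_q/4}$ and $\delta=\theta-\pi/4$. Then $\frac12\mathrm{Tr}(R^\dagger U)=f(\cos\delta)$, and

$$
\|U-R\|^2=2[1-f(\cos\delta)]=\frac{2\int_0^{|\delta|}\sin^{2M}2\psi\,\sin\psi\,d\psi}{\int_0^{\pi/2}\sin^{2M}2\psi\,\sin\psi\,d\psi}.
$$

The integral in the numerator is at most $4^M\delta^{2M+2}/(2M+2)$. Symmetrizing under $\psi\to\pi/2-\psi$ shows that the denominator is at least $\frac12\int_0^{\pi/2}\sin^{2M}u\,du\ge1/(4M+2)$. Thus $\|U-R\|\le|2\delta|^{M+1}$, which is Eq. (6).

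In the well $s=-1$ the sequence is $Z_qUZ_q$, which is equally close to $R^\dagger$. By Eq. (C1), the reduced gate is

$$
e^{-i\pi ZX_q/4}\sum_{j\le N}e^{-iL\gamma_j}|e_j\rangle\langle e_j|
$$

up to an operator-norm error $\eta=2^{-M-1}+O(Le^{-m/4})$. Because $|e_0\rangle=|0\rangle$, the oscillator factor is a global phase on the cat manifold. Summing the errors of the $w$ gates and using Eqs. (A6) and (B1) proves statement 1.

**The five-pair sequence.** For the phases given in Sec. III, the product equals

$$
e^{-2i\delta\sigma_{-\varphi}}\,e^{-2i\delta\sigma_\varphi}\,e^{-i\delta X_q}R
$$

up to a global sign. Its first-order error is proportional to $4\cos\varphi+1=0$. The overlap with $R$ is therefore $1+O(\delta^4)$ near $\theta=\pi/4$, and it has a double zero at $\theta=-\pi/4$. These six conditions determine a trigonometric polynomial with odd harmonics up to five. The function $f_1(\cos\delta)$ satisfies them, so it is the overlap.

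## Appendix E: Error statistics with noise

The reduced dynamics and the error measurement commute with $Z$, so we may fix $s$. Consider one gate, with an arbitrary oscillator state in the range of $\Pi$.

The identity $\mathcal D[\alpha+\bar b]\rho=\mathcal D[\bar b]\rho+\frac\alpha2[\bar b-\bar b^\dagger,\rho]$ and its analogue for heating split the noise into a Hamiltonian and a dissipator. Both act only on the oscillator. Their time-integrated norms obey

$$
\Lambda_H\le\kappa\alpha\sqrt m\,T,\qquad\Lambda_D\le Cm(\kappa+\alpha^2\kappa_\phi)T.
$$

The only term that couples the oscillator to the transmon is $s\,g(\bar b^\dagger\sigma_-e^{i\phi}+\mathrm{h.c.})$. Its integrated norm is at most $A=L\sqrt m/\alpha$. We multiply this term by a complex parameter $z$.

At $z=0$ the transmon undergoes a fixed unitary $R_s$, whatever the noise. Appendices C and D also apply in this case, so $R_s$ is within $\eta$ of the ideal rotation up to a phase. Let $\Pi_e$ project orthogonally to the Bell state rotated by $R_s$. Using it as the error projector changes probabilities by $O(\eta)$.

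**Hamiltonian part.** Let $v(z)$ be the change in $\Pi_e|\psi(T)\rangle$ caused by the noise Hamiltonian. It is entire and vanishes at $z=0$. Duhamel's formula gives $\|v(z)\|\le\Lambda_He^{|z|A}$. For $A\le1$, the Schwarz lemma on $|z|\le1/A$ gives $\|v(1)\|\le e\Lambda_HA$. For $A>1$ the same bound follows from $\|v(1)\|\le\Lambda_H$.

**Dissipative part.** Let $u(z)$ be the further change in $\mathrm{Tr}[\Pi_e\bar\rho(T)]$ caused by the dissipator. The two probabilities being compared are nonnegative for real $z$ and vanish at $z=0$. Hence $u$ has a double zero there. Duhamel's formula gives $|u(z)|\le\Lambda_De^{2|z|A}$, and the same argument yields $|u(1)|\le e^2\Lambda_DA^2$.

The noiseless error amplitude is $O(\eta)$. Since $\kappa\alpha^2T\le1$, we also have $\Lambda_H^2\le\kappa mT$. The error probability of one gate is therefore at most

$$
CA^2(\Lambda_H^2+\Lambda_D)+C\eta\le CL^2m^2\Big(\frac{\kappa}{\alpha^2}+\kappa_\phi\Big)T+C\eta\le p+C\eta. \tag{E1}
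$$

Undoing the ideal gate on transmon $q$ and measuring its Bell pair commute with all later evolution. We may therefore perform that measurement directly after gate $q$. Equation (E1) holds for every oscillator state, including states conditioned on earlier outcomes. The chain rule gives $\Pr(\mathcal S)\le(p+C\eta)^{|\mathcal S|}$ in the reduced model. With Eqs. (A6) and (B1), this proves statement 3 for $p\le1$; for $p>1$ the statement is trivial. ∎

## Appendix F: Unprotected pulses and finite cats

**Derivation of Eq. (4).** Set $\mu=d=0$ and switch off the noise. Take a smooth pulse of fixed shape with $\alpha\int g\,dt=\pi/4$. Its duration $\tau$ lies between $1/K$ and a fixed power of $\alpha$ times $1/K$. The oscillator starts in $D(\alpha)|1\rangle$, in $D(-\alpha)|1\rangle$, or in a superposition of them.

Choose the cutoff $m$ to be a large multiple of $\ln\alpha$. The argument of Appendix B then makes the reduced model accurate to $o(\alpha^{-4w})$. Since $\|J-b^\dagger b\|=O(m^{3/2}/\alpha)$ on the truncated space, finite-dimensional perturbation theory gives

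$$
|e_j\rangle=|j\rangle-t_j|j+1\rangle+t_{j-1}|j-1\rangle+O\big(\mathrm{poly}(m)/\alpha^2\big),
$$

$$
\langle e_j|b|e_j\rangle=-j/\alpha+O\big(\mathrm{poly}(m)/\alpha^2\big).
$$

The part of the coupling that changes $j$ oscillates at frequencies of at least $\omega/2$. One integration by parts removes it, with error at most

$$
\frac{\mathrm{poly}(m)}{\omega}\Big(\max|g|+\int|\dot g|\,dt+\alpha\int g^2dt\Big)=O\big(\mathrm{poly}(m)/\alpha^3\big).
$$

Relative to the ideal gate, each pulse therefore acts as

$$
1+\frac{i\pi s}{4\alpha^2}\sum_jj\,|e_j\rangle\langle e_j|\otimes X_q+O\big(\mathrm{poly}(m)/\alpha^3\big).
$$

The initial state in each well is $|e_1\rangle+O(1/\alpha)$. Multiplying the error amplitudes for the transmons in $\mathcal S$ gives Eq. (4).

**Derivation of Eq. (8).** Fix $\alpha$ and an exactly degenerate even–odd doublet $j$. The ground doublet always qualifies. A detuning $2kK\,a^\dagger a$ makes the first $k+1$ doublets degenerate [20]. Choose phases so that $\alpha_j=\langle j,\mathrm{even}|(a+a^\dagger)/2|j,\mathrm{odd}\rangle\ge0$, and let $Z_j$ exchange the two states. Assume that the lock splitting is not resonant with a transition out of the doublet.

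At $\phi=0$ the coupling is $\frac g2[(a+a^\dagger)X_q+i(a-a^\dagger)Y_q]$. Let $\tau\to\infty$ at fixed area. Integration by parts then removes every term that changes the unperturbed energy, with error $O(1/\tau)$. This includes the whole $Y_q$ term, and with it the finite-$\alpha$ correction $Y_{cat}Y_q$ found in Ref. [3].

What remains is $g\alpha_jZ_jX_q$. Calibrating the area on the ground doublet gives $\vartheta_j=\pi\alpha_j/4\alpha_0$. By Appendix D, the overlap with the target rotation is $f_M(\cos\delta_j)$. Different transmons fail independently at fixed $j$, which gives the last column of Table I.
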